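\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,indentfirst}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\KL{{\rm KL}}
\def\ent{{\rm ent}}
\def\one{{\bf 1}}

\begin{document}

\title{Masked Modes and a Sharp Threshold\\ for Leap-Point Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Leap-point samplers such as ALPS rest on the premise that a multimodal
density is easy to sample once its modes have been located. We determine
when this is true, for mixtures on $\R^d$ of $J$ components with unknown
shapes and weights whose potentials have Hessians between $I$ and
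$\kappa I$. There is a sharp threshold. If each mode comes with a cell
into which the other components leak mass at most $e^{-\theta d}$, the
critical value is $\theta=\frac12\log[(\kappa+1)^2/4\kappa]$. If only the
means are given, the critical distance between them is $\sqrt{d\log S}$,
where $S=S(\kappa)$ is Specht's ratio. Above either threshold an explicit
MCMC algorithm needs $Jd^2$ density evaluations up to logarithms, and the
power of $d$ is optimal. Below it, every algorithm needs exponentially
many, and we find the order of the exponent.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) algorithms draw samples from a density
$\pi$ on $\R^d$ which can be evaluated only up to a constant. Most of them
make local moves, and so perform badly when $\pi$ has several separated
modes. The usual remedy is tempering, which flattens $\pi$ until the modes
merge. For a fixed landscape this is provably efficient as the target
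temperature falls (see e.g.\ \cite{Son}). In high dimensions, however, it
can be exponentially slow as soon as the modes differ in shape~\cite{WSH}.
Indeed, Ge, Lee and Risteski~\cite{GLR} showed that {\it every} algorithm
can be exponentially slow, because a narrow mode may be impossible to find.

This suggests separating the search for modes from the sampling. The
Annealed Leap-Point Sampler (ALPS) of~\cite{ALPS} first locates the modes.
It then cools the target until each mode is nearly Gaussian, and leaps
between them. Roberts, Rosenthal and Tawn~\cite{RRT} proved that its
temperature process converges to a skew Brownian motion, and deduced a
complexity of $O(d[\log d]^2)$ iterations. Their analysis assumes that the
components have iid coordinates, that mixing within a component is
immediate, and that the weights of the components are preserved at every
temperature. It also assumes that each state can be allocated to one
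component, with the contribution of the others to the density ignored.

The first general polynomial bound was obtained by Lee and
Santana-Gijzen~\cite{LS}, for a reweighted version of ALPS. They allow
any components which mix well locally. In return, they assume that each
component keeps a substantial share of the mass whenever $\pi$ is tilted
towards its given location, however strongly. Other guarantees start from
samples of $\pi$ itself~\cite{KLV}. In numerical studies, recovering the
mode weights remains hard even when the locations are known~\cite{GNG}.

These results leave open the question on which the whole approach depends:
{\it when does knowing the modes make sampling easy?} To our knowledge, no
superpolynomial lower bound was available for this problem, and no
sufficient condition was known to be necessary.

In this paper we answer the question for mixtures of strongly log-concave
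and log-smooth components with condition number $\kappa$. The answer is
given by the {\it Kantorovich constant} and {\it Specht's ratio},
\begin{equation}\label{KS}
K=\frac{(\kappa+1)^2}{4\kappa}\,,\qquad
S=\frac{(\kappa-1)\,\kappa^{1/(\kappa-1)}}{e\log\kappa}\,,
\end{equation}
which satisfy $1<S\le K<\kappa$. Suppose we are given the modes, together
with a rule allocating states to them as in~\cite{RRT}. We prove
(Theorem~\ref{modes}) that the cost of sampling changes from polynomial to
exponential exactly when the misallocated mass passes $K^{-d/2}$. Suppose
instead that we are given only the means, which for symmetric components
are the modes. We prove (Theorem~\ref{means}) that the change occurs
exactly when their separation passes $\sqrt{d\log S}$. On the easy side we
need none of the other assumptions of~\cite{RRT}, and our cost has the
optimal power of $d$ (Theorem~\ref{quadratic}). On the hard side the bound
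holds for all algorithms, even if they are also told the weights and the
Hessians at the modes.

The size of these thresholds may be surprising. Components at distance
$\log d$ are already separated by a hyperplane, up to a negligible mass.
Yet an exponentially small overlap can make sampling intractable. The cause
is a phenomenon which we call {\it masking}, and describe next.

\section{The Leap Algorithm}

Write $\pi=\sum_j w_jg_j$. Say that component $j$ is {\it masked} at $x$ if
the other components contribute appreciably to $\pi(x)$. A well separated
component is not masked in its own bulk. But in high dimensions the bulk
is far from the mode, and an algorithm has to get from one to the other.

For example, let $g_1=N(0,I)$. Let $g_2$ be Gaussian with mean
$\Delta\sqrt d\,e_1$, with variance $1$ along $e_1$ and $1/\kappa$ in all
other directions. Then
\begin{equation}\label{example}
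g_2(0)/g_1(0)\ =\ \kappa^{(d-1)/2}\,e^{-\Delta^2d/2}.
\end{equation}
So if $\Delta<\sqrt{\log\kappa}$ and the weights are equal, a very cold
chain placed at the mode of $g_1$ sees only the tail of $g_2$.

Our algorithm therefore leaps to a point $x$ drawn from a Gaussian $q_j$,
centred at the given location, whose variance is of order one. Typically
$g_j(x)\approx e^{-\KL(q_j\|g_j)}q_j(x)$, where $\KL$ is the
Kullback--Leibler divergence. If the other components have total mass
$e^{-\theta d}$ in the region concerned, then by Markov's inequality they
rarely contribute much more than $e^{-\theta d}q_j(x)$. Hence component $j$
is visible at $x$ provided that
$$
\KL(q_j\|g_j)\ <\ \theta d .
$$
From there we anneal from $q_j$ to $\pi$. The divergence from $g_j$
decreases along the way, so the component stays visible. The threshold of
this method is thus the largest possible value of $\KL(q_j\|g_j)/d$, for the
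best choice of variance. We shall compute this value exactly, and show that
no other method has a better threshold.

\begin{remark}\rm
The ingredients of the algorithm are familiar. A leap is a run of annealed
importance sampling~\cite{Neal}, used as an independence proposal as
in~\cite{ADH}. Fitted Gaussian references appear in~\cite{Surj,Noble}, and
tempering within the cells of a partition appears in~\cite{Park}. What
matters here is the choice of the reference variance and the analysis of
masking.
\end{remark}

\section{Assumptions}

We fix $\kappa>1$ and $A\ge1$, and let $d\to\infty$. A probability density
$g=e^{-V}$ on $\R^d$ is {\it regular} if $V(x)-|x|^2/2$ and
$\kappa|x|^2/2-V(x)$ are both convex. Equivalently, $\nabla V$ is Lipschitz
and $I\preceq\nabla^2V\preceq\kappa I$ almost everywhere. The target is
\begin{equation}\label{mix}
\pi\ =\ \sum_{j=1}^J w_j\,g_j\,,\qquad J\le d^A,
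\end{equation}
where the $w_j\ge0$ sum to one, and $g_j$ is regular with mode $m_j$ and
mean $\mu_j$. The weights and the components are unknown. We assume no
symmetry or product structure, and no lower bound on the weights.

An {\it evaluation} at $x$ returns $\pi(x)$ times a fixed unknown constant.
A {\it local query} at $x$ is more informative: it returns the germ of the
normalised density at $x$, including all derivatives which exist there. Our
algorithm uses evaluations, while the exponential lower bounds allow local
queries. Algorithms may be randomised and adaptive. The {\it error} of an
algorithm is the total variation distance between $\pi$ and the law of its
output. Both error and cost are taken in the worst case.

We are given centres $a_j$, which are either all the modes or all the means.
We put $q_j=N(a_j,sI)$, and define $s$ and $\theta_*$ by
\begin{equation}\label{cases}
\begin{array}{llll}
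\textrm{known modes:} & a_j=m_j, & s=2/(\kappa+1), &
\theta_*=\frac12\log K\,;\\[3pt]
\textrm{known means:} & a_j=\mu_j, & s=(\log\kappa)/(\kappa-1), &
\theta_*=\frac12\log S\,.
\end{array}
\end{equation}
In both cases $1/\kappa<s<1$. In the second case $\log S=s-1-\log s$.

We next make the allocation of states to modes quantitative. A {\it cell}
is a function $\Phi=\max\{0,\ell_1,\ell_2,\ldots\}$ formed from at most
$d^A$ affine functions with $|\nabla\ell_i|\le\kappa\sqrt d$. Thus
$e^{-\Phi}$ equals one on a polyhedron and decays outside it. Cells
$\Phi_1,\ldots,\Phi_J$ have {\it leak exponent} $\theta>0$ if, for each $j$,
\begin{equation}\label{cells}
\E_{q_j}\Phi_j\le1,\qquad
\E_{g_j}\Phi_j\le d^{-2A},\qquad
\int e^{-\Phi_j}\,(\pi-w_jg_j)\ \le\ e^{-\theta d}.
\end{equation}
The first two conditions say that the cell contains its centre, with a
little room to spare, and contains its own component. The third bounds the
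misallocated mass, which is treated as zero in~\cite{RRT}. When the centres
are far enough apart, cells can be computed from the centres alone
(Proposition~\ref{makecells}).

Put $L=\lceil(\log d)^2\rceil$ and $T=dL^2$. Given $t_1\in(0,1]$, let
$t_1\le t_2\le\ldots\le t_T=1$ be equally spaced, and set
$$
f_{j,0}=q_j\,,\qquad
f_{j,i}=q_j^{\,1-t_i}\,\pi^{t_i}\,e^{-\Phi_j}\quad(1\le i\le T),\qquad
\Sigma=\sum_{k=1}^Je^{-\Phi_k}.
$$
A {\it block} for a density $f$ consists of $dL^3$ steps of the lazy
random-walk Metropolis (RWM) algorithm with target $f$ and increments
$N(0,\sigma^2I)$, where $\sigma^2=1/(dL)$. The sampler is
Algorithm~\ref{alg}. It never estimates the weights $w_j$.

\begin{algorithm}
\caption{The Leap Algorithm}\label{alg}
\begin{algorithmic}
\REQUIRE Centres $a_j$, cells $\Phi_j$, a first level $t_1$, and a run
length $N$.
\FOR{$n=0,1,\ldots,N$}
\STATE {\bf Choose} $j$ uniformly from $\{1,\ldots,J\}$, and {\bf draw}
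$x_0\sim q_j$.
\STATE {\bf For} $i=1,\ldots,T$, obtain $x_i$ from $x_{i-1}$ by a block for
$f_{j,i}$.
\STATE {\bf Set} $W=\prod_{i=1}^Tf_{j,i}(x_{i-1})/f_{j,i-1}(x_{i-1})$ and
$\omega=JW/\Sigma(x_T)$.
\STATE {\bf With probability} $\min(1,\omega/\omega_{n-1})$, or $1$ if $n=0$,
set $(X_n,\omega_n)=(x_T,\omega)$;
\STATE \quad{\bf otherwise} set $(X_n,\omega_n)=(X_{n-1},\omega_{n-1})$.
\ENDFOR
\RETURN $X_N$.
\end{algorithmic}
\end{algorithm}

\section{Main Results}

All proofs are given in Section~\ref{proofs}. Below, $c$ and $C$ denote
positive constants which depend only on $\kappa$. Statements about
algorithms hold for all sufficiently large $d$, with the other parameters
fixed. We begin with the inequalities behind the two thresholds.

\begin{theorem}\label{ineq}
Let $g$ be regular, with mode $m$ and mean $\mu$. Then:
\begin{itemize}
\item[\rm(a)] $\KL\big(N(m,\frac2{\kappa+1}I)\,\|\,g\big)\le\frac d2\log K$;
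\item[\rm(b)] $|\mu-m|\le(1-\kappa^{-1/2})\sqrt d$;
\item[\rm(c)] $\KL\big(N(\mu,\frac{\log\kappa}{\kappa-1}I)\,\|\,g\big)
\le\frac d2\log S$.
\end{itemize}
\end{theorem}

So $\KL(q_j\|g_j)\le\theta_*d$ in both cases of~\eqref{cases}. The constants
in (a) and (c) are asymptotically attained by the examples of
Section~\ref{shapes}. The extremal density for (c) is Gaussian, while that
for (a) is skewed. Part (c) can be viewed as a limiting case of the Gaussian
saturation principle of Nakamura and Tsuji~\cite{NT1,NT2} (see
also~\cite{Milman}), and we prove it by their self-convolution method. We
have not found (a) in the literature.

Our main result concerns the information assumed in~\cite{RRT}, namely the
modes and an allocation rule.

\begin{theorem}\label{modes}
Suppose that $\pi$ is as in~\eqref{mix}, and that we are given the modes
$m_j$ and cells with leak exponent $\theta$. Let $\theta_*=\frac12\log K$.
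\begin{itemize}
\item[\rm(a)] If $\theta>\theta_*$, then Algorithm~\ref{alg} with
$t_1=d^{-2/3}$ and $N=80JL$ has error at most $d^{-A}$. It uses
$O(Jd^2[\log d]^{12})$ evaluations.
\item[\rm(b)] If $\theta<\theta_*$, then every algorithm with error at most
$1/4$ needs at least $\exp[c\,(\theta_*-\theta)^2d]$ local queries, even
when $J=3$.
\item[\rm(c)] If $\theta<\theta_*$, then Algorithm~\ref{alg} with suitable
$t_1$ and $N$ has error at most $d^{-A}$, and uses at most
$\exp[C(\theta_*-\theta)^2d]$ evaluations.
\end{itemize}
\end{theorem}

When the centres are the means, no allocation rule is needed, and the
threshold becomes a distance.

\begin{theorem}\label{means}
Suppose that $\pi$ is as in~\eqref{mix}, that
$|\mu_j-\mu_k|\ge\Delta\sqrt d$ for all $j\ne k$, where $\Delta>0$, and that
we are given only the means $\mu_j$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} of
Theorem~\ref{modes} hold with $\theta=\Delta^2/2$ and
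$\theta_*=\frac12\log S$. In particular, sampling has polynomial cost if
$\Delta>\sqrt{\log S}$, and exponential cost if $\Delta<\sqrt{\log S}$.
\end{theorem}

\begin{remark}\label{strong}\rm
The lower bounds do not come from uninformative centres. In our hard
targets, the $j$th component supplies all but $O(e^{-\sqrt d})$ of the value
$\pi(m_j)$, and $\pi$ has a local maximum within distance $1/d$ of each
$m_j$. The bounds persist if the algorithm is also told the weights, the
modes, and the germ of each $g_j$ at its mode.
\end{remark}

\section{Computational Complexity}

Optimisation normally supplies the modes of skewed components, but neither
their means nor an allocation rule. In that case we obtain the following.

\begin{corollary}\label{modedist}
Suppose that $\pi$ is as in~\eqref{mix}, that $|m_j-m_k|\ge\Delta\sqrt d$
for all $j\neq k$, where $\Delta>0$, and that we are given only the modes.
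If $\Delta>\sqrt{\log K}+2(1-\kappa^{-1/2})$, then the conclusion of
Theorem~\ref{modes}{\rm(a)} holds. If $\Delta<\sqrt{\log K}$, then error
$1/4$ requires exponentially many local queries.
\end{corollary}

The ratio of these two bounds on $\Delta$ is at most $3$, and tends to $1$
as $\kappa\to\infty$. We have not found the exact constant in this version
of the problem. Whenever $\sqrt{\log S}<\Delta<\sqrt{\log K}$, our results
show that knowing the means gives polynomial cost while knowing the modes
does not.

Above the threshold, each leap passes through $d$ temperatures up to
logarithms, which is the order of the iteration count in~\cite{RRT}. Each
temperature then costs about $d$ evaluations, in place of the immediate
mixing assumed there. The next result shows that the product cannot be
reduced.

\begin{theorem}\label{quadratic}
There is $\epsilon>0$, depending only on $\kappa$, with the following
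property. For any $\Delta>0$, an algorithm for the problem of
Theorem~\ref{means} with error at most $\epsilon$, which uses only
evaluations, needs at least $cd^2$ of them. This holds even for mixtures of
two Gaussians.
\end{theorem}

The same targets come with cells of leak exponent above $\frac12\log K$
when $\Delta>\sqrt{\log K}$, by Proposition~\ref{makecells}. The difficulty
in Theorem~\ref{quadratic} is that of comparing normalising constants, whose
complexity with gradients is studied in~\cite{GLL}. We do not address the
best polynomial cost when gradients are available.

\begin{remark}\rm (Very Cold Temperatures.)
In the limit of strong tilting, the assumption of~\cite{LS} requires
$w_jg_j(a_j)\ge c_{\rm tilt}\,\pi(a_j)$, and their bound is polynomial in
$1/c_{\rm tilt}$. By~\eqref{example}, with the centres as warm starts this
needs $\Delta\ge\sqrt{\log\kappa}$ even for Gaussians. For $\kappa=2$ that
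is $0.83$, while the threshold of Theorem~\ref{means} is $0.24$. As
$\kappa\to1$ the two values behave like $\sqrt{\kappa-1}$ and
$(\kappa-1)/\sqrt8$ respectively.
\end{remark}

\begin{remark}\rm (Modes of Different Scales.)
The proof of Theorem~\ref{modes}(a) and (c) treats each $j$ separately, and
uses the other components only through~\eqref{cells}. So it suffices that
each $g_j$ is regular in its own known affine coordinates, such as the
Hessian-based coordinates used by ALPS. The reference $q_j$, the RWM
increments and the slopes of $\Phi_j$ are then taken in those coordinates.
\end{remark}

\section{Theorem Proofs}\label{proofs}

We call a quantity {\it negligible} if it is $O(d^{-B})$ for every $B$,
uniformly over the targets considered. The constant $c'>0$ may depend on
$\theta$ or $\Delta$ as well as on $\kappa$. We shall use two results of
Brascamp and Lieb~\cite{BL}: if $\nu=e^{-F}$ with $F$ $\alpha$-strongly
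convex, then the marginals of $\nu$ have the same property, and
${\rm Var}_\nu(\varphi)\le\alpha^{-1}\E_\nu|\nabla\varphi|^2$. Note also
that a regular density satisfies
$(2\pi)^{-d/2}\le g(m)\le(\kappa/2\pi)^{d/2}$ at its mode.

\subsection{Proof of Theorem~\ref{ineq}}

\paragraph{Part (a).}
Translate and rescale so that the Gaussian is $N(0,I)$. Then
$$
V(x)=V(0)+\tfrac12|x|^2+\rho\,U(x),\qquad
\rho=\frac{\kappa-1}{\kappa+1}\,,\qquad |\nabla U(x)|\le|x| .
$$
Put $\tau=\sqrt{1-\rho^2}=K^{-1/2}$. We claim that for all $x$ and $y$,
\begin{equation}\label{pointwise}
V(x)-V(y)\ \le\ |x|^2-\tau\langle x,y\rangle .
\end{equation}
Equivalently, $\rho[U(x)-U(y)]+\tau\langle x,y\rangle\le\frac12(|x|^2+|y|^2)$.
If $\langle x,y\rangle\le0$, this follows by integrating $\nabla U$ along
the two segments which join $x$ and $y$ to the origin.

If $\langle x,y\rangle>0$, identify a plane through $0,x,y$ with the complex
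numbers, in such a way that $x$ and $y$ have arguments in $(-\pi/4,\pi/4)$.
The curve $z_t=[y^2+t(x^2-y^2)]^{1/2}$, $0\le t\le1$, joins $y$ to $x$. It
satisfies $|z_t|\,|\dot z_t|=\frac12|x^2-y^2|$, so
$U(x)-U(y)\le\frac12|x-y|\,|x+y|$. Moreover
$$
\big(\tfrac12|x-y|\,|x+y|\big)^2+\langle x,y\rangle^2
\ =\ \big(\tfrac12(|x|^2+|y|^2)\big)^2 .
$$
Since $\rho^2+\tau^2=1$, the Cauchy--Schwarz inequality
gives~\eqref{pointwise}.

Now let $X\sim N(0,I)$ and $Y\sim g$. By Talagrand's
inequality~\cite{Talagrand}, they can be coupled so that
$\E|X-\tau Y|^2\le2\,\KL(\tau Y\|X)$. Writing $\ent$ for differential
entropy and expanding both sides, this reads
$$
\tau\,\E\langle X,Y\rangle\ \ge\ d+\ent(Y)+d\log\tau-\ent(X).
$$
As $\ent(Y)=\E V(Y)$, we conclude from~\eqref{pointwise} that
$$
\KL(X\|Y)=\E[V(X)-V(Y)]+\ent(Y)-\ent(X)\ \le\ -d\log\tau=\tfrac d2\log K .
$$

\paragraph{Part (b).}
Take $m=0$ and $Y\sim g$. The bound
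$|\nabla V(y)-\frac{\kappa+1}2y|\le\frac{\kappa-1}2|y|$ is the same as
$|\nabla V(y)|^2+\kappa|y|^2\le(\kappa+1)\langle\nabla V(y),y\rangle$.
Integration by parts gives
$\E\langle\nabla V(Y),Y\rangle=\E\langle\nabla V(Y),Y-\mu\rangle=d$. Hence
$$
(\kappa+1)d\ \ge\ \E|\nabla V(Y)|^2+\kappa\,\E|Y-\mu|^2+\kappa|\mu|^2
\ \ge\ 2\sqrt\kappa\,d+\kappa|\mu|^2,
$$
which is (b).

\paragraph{Part (c).}
Let $\mathcal G$ be the set of regular densities on $\R^d$ with mean zero.
Let $q=N(0,sI)$ with $s=(\log\kappa)/(\kappa-1)$, and put
$\Psi(g)=\KL(q\|g)$. By (b), the potentials of members of $\mathcal G$ are
locally equi-Lipschitz and lie between $|x|^2/4-C_d$ and $C_d(1+|x|^2)$, for
some constant $C_d$. So $\mathcal G$ is compact under locally uniform
convergence, $\Psi$ is continuous, and $\Psi$ has a maximiser $g$.

Let $X,X'$ be independent with law $g$. Put $Y=(X+X')/\sqrt2$ and
$Y'=(X-X')/\sqrt2$. The density of $(Y,Y')$ is regular on $\R^{2d}$. The
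conditional density $g_y$ of $Y'$ given $Y=y$ is regular and even, so it
lies in $\mathcal G$. The density $\bar g$ of $Y$ also lies in $\mathcal G$.
Indeed, it is $1$-strongly log-concave by~\cite{BL}, and
$e^{\kappa|y|^2/2}\bar g(y)$ is an integral of log-convex functions and so
is log-convex. Since $q\otimes q$ is invariant under the change of variables,
the chain rule for $\KL$ gives
$$
2\Psi(g)\ =\ \Psi(\bar g)+\int\Psi(g_y)\,q(y)\,dy\ \le\ \Psi(\bar g)+\Psi(g).
$$
Thus $\bar g$ is also a maximiser. Iterating, and using the central limit
theorem and compactness, we find a Gaussian maximiser. If its precision
matrix has eigenvalues $\lambda_i\in[1,\kappa]$, then
$\Psi=\frac12\sum_i[s\lambda_i-1-\log(s\lambda_i)]$. The summand is convex in
$\lambda_i$, and equals $s-1-\log s=\log S$ at both $\lambda_i=1$ and
$\lambda_i=\kappa$. This proves (c).

\subsection{Proof of the Upper Bounds}

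We prove (a) and (c) of Theorem~\ref{modes} for both cases
of~\eqref{cases}, assuming that cells with leak exponent $\theta$ are given.
The upper bounds in Theorem~\ref{means} and Corollary~\ref{modedist} then
follow from Proposition~\ref{makecells}, with $b=0$ and
$b=1-\kappa^{-1/2}$ respectively. (If necessary we first decrease $\Delta$,
keeping it above the threshold.) The algorithm is unaffected by multiplying
$\pi$ by a constant, so we take $\pi$ to be normalised.

Until Section~\ref{chain} we fix an index $j$ with $w_j\ge d^{-3A}$. We drop
it from the notation, and translate so that $a_j=0$.

\subsubsection{The Annealing Path}

Let $H=\log(g/q)$, and define probability densities
$$
\nu_t=q\,e^{tH-\Phi-\psi(t)},\qquad
t\in\mathcal I:=\big[-\tfrac1{2\kappa},\,1+\tfrac1{2\kappa}\big],
$$
where $e^{\psi(t)}$ is the normalising constant. For $t\in[0,1]$ this is the
path which the algorithm would follow if the other components were absent.

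The mode of $g$ lies within $\sqrt d$ of the origin, and
$\|\nabla^2H\|\le\kappa-1$. Therefore
$$
|H(x)|\le C(d+|x|^2),\qquad|\nabla H(x)|\le C(\sqrt d+|x|).
$$
The potential of $qe^{tH}$ has Hessian between $I$ and $\kappa I$ for
$t\in[0,1]$, and at least $I/2$ for $t\in\mathcal I$. By H\"older's
inequality $\psi\le0$ on $[0,1]$. By Jensen's inequality
$\psi(t)\ge-t\,\KL(q\|g)-1$, so $\psi(0)\ge-1$ and $\psi\ge-Cd$ on
$\mathcal I$. It follows that $\nu_t(x)\le\exp(Cd-|x|^2/8)$. Hence
$\E_{\nu_t}|x|^2\le Cd$, and there is a centred ball $\mathcal B$ of radius
$C\sqrt d$ with $\nu_t(\mathcal B^c)\le e^{-d}$. Consequently, on
$\mathcal I$,
\begin{equation}\label{psi}
|\psi'(t)|=|\E_{\nu_t}H|\le Cd,\qquad
0\le\psi''(t)={\rm Var}_{\nu_t}(H)\le2\,\E_{\nu_t}|\nabla H|^2\le Cd .
\end{equation}
Since $\E_{\nu_t}e^{\lambda H}=e^{\psi(t+\lambda)-\psi(t)}$, Chernoff's bound
gives
\begin{equation}\label{conc}
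\nu_t\big(|H-\psi'(t)|>y\big)\ \le\ 2\exp\big[-c\min(y^2/d,\,y)\big],
\qquad t\in[0,1].
\end{equation}

We measure the distance still to be travelled by
$$
D(t)\ :=\ \E_{\nu_t}\log\frac{\nu_t}{g\,e^{-\Phi}}
\ =\ -(1-t)\psi'(t)-\psi(t).
$$
Then $D'(t)=-(1-t)\psi''(t)\le0$ on $[0,1]$. Also $D(1)=-\psi(1)\le1$, by
Jensen's inequality under $g$. We claim that, for some $c_*>0$ depending
only on $\kappa$,
\begin{equation}\label{Dbound}
D(t)\ \le\ (\theta_*-c_*t)\,d+1/t,\qquad0<t\le1 .
\end{equation}

To see this, let $X\sim q$, and let $x\mapsto x+v(x)$ be the optimal
quadratic transport map from $q$ to $g$. It is the gradient of a convex
function, and is $s^{-1/2}$-Lipschitz by Caffarelli's contraction
theorem~\cite{Caffarelli}. So $\nabla v$ is symmetric, with eigenvalues in
$[-1,\sqrt\kappa]$. For $0\le u\le1/2$ let $\varrho_u$ be the law of
$X+uv(X)$. Displacement convexity of $\KL(\cdot\|g)$~\cite{McCann} gives
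$\KL(\varrho_u\|g)\le(1-u)\theta_*d$. Convexity of $\Phi$
and~\eqref{cells} give $\E_{\varrho_u}\Phi\le1$. A change of variables and
Gaussian integration by parts give
$$
\KL(\varrho_u\|q)=\frac{u^2}{2s}\,\E|v(X)|^2
+\E\big[u\,{\rm tr}\,\nabla v(X)-\log\det(I+u\nabla v(X))\big]\ \le\ Cu^2d,
$$
because $y-\log(1+y)\le y^2$ for $y\ge-1/2$. By Jensen's inequality under
$\varrho_u$,
\begin{align*}
\psi(t)&\ \ge\ -(1-t)\KL(\varrho_u\|q)-t\,\KL(\varrho_u\|g)-\E_{\varrho_u}\Phi\\
&\ \ge\ -t(1-u)\theta_*d-Cu^2d-1 .
\end{align*}
Taking $u$ to be a small multiple of $t$ yields
$\psi(t)\ge-t\theta_*d+c_*t^2d-1$. Finally, $\psi$ is convex and
$\psi(0)\le0$, so $\psi'(t)\ge\psi(t)/t$. Thus $D(t)\le-\psi(t)/t$, which
proves~\eqref{Dbound}.

\subsubsection{The Path is Not Masked}

We choose
\begin{equation}\label{t1}
t_1=d^{-2/3}\ \textrm{ if }\theta>\theta_*\,,\qquad
t_1=\min\{1,\,2(\theta_*-\theta)/c_*\}\ \textrm{ if }\theta<\theta_*\,.
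\end{equation}
By~\eqref{Dbound}, the bound $D(1)\le1$ and the monotonicity of $D$, there
is $\eta>0$ independent of $d$ such that $D(t)\le(\theta-3\eta)d$ for all
$t\in[t_1,1]$. Define the masked set
$$
\mathcal M=\big\{x:\ \pi(x)-wg(x)>e^{-\sqrt d}\,wg(x)\big\}.
$$
By~\eqref{cells},
$\int_{\mathcal M}ge^{-\Phi}\le e^{\sqrt d}w^{-1}e^{-\theta d}
\le e^{-(\theta-\eta)d}$. On the other hand, by~\eqref{conc},
$$
\log\frac{\nu_t}{g\,e^{-\Phi}}\ =\ D(t)-(1-t)\big(H-\psi'(t)\big)
\ \le\ (\theta-2\eta)d
$$
outside a set of $\nu_t$-measure $e^{-c'd}$. Therefore
\begin{equation}\label{unmasked}
\nu_t(\mathcal M)\ \le\ e^{-c'd},\qquad t\in[t_1,1].
\end{equation}

\subsubsection{The Weight of a Reversed Leap}

A {\it reversed leap} starts from $x_T\sim\nu_1$. For $i=T,\ldots,1$ it
obtains $x_{i-1}$ from $x_i$ by a block for $f_i$. We shall show that for a
reversed leap, except with negligible probability,
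\begin{equation}\label{Wbound}
W\ \le\ M_0\ :=\ 2\exp\big(2+Ct_1^2d+t_1L\sqrt d\,\big).
\end{equation}

Put $p_0=q$ and $p_i=\nu_{t_i}$ for $1\le i\le T$, and let $u_i=p_i/p_{i-1}$.
We first study the {\it ideal} reversed leap, which uses a block for $p_i$
in place of a block for $f_i$. Let $P_i$ be the kernel of this block. By
Proposition~\ref{gap}, $P_i$ has norm at most $\delta:=e^{-L}$ on the
mean-zero functions in $L^2(p_i)$.

For $i\ge2$ let $h=t_i-t_{i-1}\le2/T$. By~\eqref{psi}, for $1\le k\le L+1$,
\begin{equation}\label{umoment}
\int u_i^k\,dp_{i-1}
=e^{\psi(t_{i-1}+kh)-k\psi(t_i)+(k-1)\psi(t_{i-1})}
\le e^{Ck^2h^2d}\le e^{C/T}.
\end{equation}
Also $|\log u_i|\le Chd\le C/L^2$ on $\mathcal B$, so that $u_i^{2L+1}\le2$
there.

\paragraph{The ideal leap avoids $\mathcal M$.}
Taking $k=2$ in~\eqref{umoment} shows that $p_{i+1}P_i$ is within $\delta$
of $p_i$ in total variation. By induction, the law of $x_{i-1}$ is within
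$T\delta$ of $p_i$. In particular the $i$th block starts within $T\delta$ of
$p_{i+1}$, where $p_{T+1}:=p_T$. Suppose that an event concerning this block
has probability $\epsilon$ when the block starts from $p_i$.
By~\eqref{umoment} and Cauchy--Schwarz, it has probability at most
$\sqrt{2\epsilon}+T\delta$ in the ideal leap.

So consider one stationary RWM step, from $x\sim p_i$, with proposal
$y=x+\sigma\xi$. The event $x\in\mathcal M\cup\mathcal B^c$ has exponentially
small probability, as does the event $|\xi|>2\sqrt d$. Outside these events
$|y-x|\le2/\sqrt L$. Since $\log p_i$ is $C\sqrt d$-Lipschitz within unit
distance of $\mathcal B$, we then have $p_i(x)\le e^{\sqrt d}p_i(y)$. By
symmetry of the proposal, the probability that this holds with
$y\in\mathcal M$ is at most $e^{\sqrt d}p_i(\mathcal M)$, which is
exponentially small by~\eqref{unmasked}. There are polynomially many steps.
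Hence, except with negligible probability, all states of the ideal leap lie
in $\mathcal B$, and all states and proposals avoid $\mathcal M$.

\paragraph{The factors with $i\ge2$.}
Define $\varphi_T=1$ and
$\varphi_{i-1}=u_i^{L+1}\one_{\mathcal B}\,P_i\varphi_i$ for
$i=T,\ldots,2$. Let $\alpha_i=\int\varphi_i\,dp_i$ and
$\beta_i=\|\varphi_i\|_{L^2(p_i)}$. By reversibility,
$$
\alpha_1\ =\ \E\prod_{i=2}^Tu_i(x_{i-1})^L\,\one_{\mathcal B}(x_{i-1}).
$$
Now $P_i\varphi_i$ differs from the constant $\alpha_i$ by at most
$\delta\beta_i$ in $L^2(p_i)$. Also, multiplication by
$u_i^{L+1}\one_{\mathcal B}$ has norm at most $2$ from $L^2(p_i)$ to
$L^2(p_{i-1})$. Together with~\eqref{umoment}, this gives
$$
\alpha_{i-1}\le e^{C/T}\alpha_i+2\delta\beta_i\,,\qquad
\beta_{i-1}\le2\alpha_i+2\delta\beta_i\,.
$$
So $\alpha_i+\sqrt\delta\,\beta_i$ grows by a factor of at most
$e^{C/T}+2\sqrt\delta$ at each step, and $\alpha_1\le C$. By Markov's
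inequality, $\prod_{i\ge2}u_i(x_{i-1})\le e$ except with negligible
probability.

\paragraph{The first factor.}
By~\eqref{psi}, $t_1\psi'(t_1)-\psi(t_1)\le-\psi(0)+Ct_1^2d$. Hence
$$
\log u_1\ =\ t_1H-\Phi-\psi(t_1)\ \le\ t_1\big(H-\psi'(t_1)\big)+1+Ct_1^2d .
$$
The law of $x_0$ is within $T\delta$ of $p_1$. So by~\eqref{conc},
$H(x_0)-\psi'(t_1)\le L\sqrt d$ except with negligible probability.

\paragraph{The true leap.}
For $i\ge1$ we have $f_i=w^{t_i}e^{\psi(t_i)}p_i\,(\pi/wg)^{t_i}$, and
$1\le\pi/wg\le1+e^{-\sqrt d}$ outside $\mathcal M$. When the state and the
proposal both avoid $\mathcal M$, the true and ideal acceptance
probabilities therefore differ by at most $e^{-\sqrt d}$. So the two
reversed leaps can be coupled to coincide, and to avoid $\mathcal M$, except
with negligible probability. On that event
$$
W\ \le\ w\,e^{\psi(1)}\big(1+e^{-\sqrt d}\big)\prod_{i=1}^Tu_i(x_{i-1})
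\ \le\ 2\prod_{i=1}^Tu_i(x_{i-1}).
$$
This proves~\eqref{Wbound}.

\subsubsection{Convergence of the Chain}\label{chain}

Let $\mathsf Q$ be the law of the proposal $(j,x_0,\ldots,x_T)$ in
Algorithm~\ref{alg}, and put $\mathsf P=\omega\,\mathsf Q$. Apply the
reversibility of each block in turn, as in~\cite{Neal}. This shows that
under $\mathsf P$ the pair $(j,x_T)$ has density $\pi e^{-\Phi_j}/\Sigma$,
and that each $x_{i-1}$ is obtained from $x_i$ by a block for $f_{j,i}$. So
$\mathsf P$ is a probability measure, under which $x_T\sim\pi$.
Algorithm~\ref{alg} is the independence sampler with target $\mathsf P$ and
proposal $\mathsf Q$.

By~\eqref{cells},
$\pi(\Sigma<1/2)\le\sum_jw_j\,g_j(\Phi_j>\log2)\le2d^{-2A}$. Where
$\Sigma\ge1/2$, we have $\omega\le2JW$, and the density of $(j,x_T)$ is at
most
$$
2w_jg_je^{-\Phi_j}+2(\pi-w_jg_j)e^{-\Phi_j}.
$$
The second terms have total mass at most $2Je^{-\theta d}$. The first terms
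with $w_j<d^{-3A}$ have total mass at most $2d^{-2A}$. Each remaining first
term is at most $2w_j$ times the initial density of the $j$th reversed leap.
So with $M=2JM_0$, the bound~\eqref{Wbound} gives
$$
\mathsf Q(\omega>M)\ \le\ \mathsf P(\omega>M)\ \le\ 5d^{-2A}.
$$

Couple the chain to a stationary copy, using common proposals and common
uniform variables (cf.~\cite{DJKW}). The copy with the larger weight stays
put until it accepts a proposal, and at that moment both copies accept. If
both initial weights are at most $M$, each step achieves this with
probability at least
$$
\E_{\mathsf Q}\min(1,\omega/M)\ \ge\ \mathsf P(\omega\le M)/M\ \ge\ 1/(2M).
$$
So for $N\ge2ML$ the error is at most $10d^{-2A}+e^{-L}\le d^{-A}$. Each
leap uses $O(d^2L^5)$ evaluations. If $\theta>\theta_*$ then $M_0\le20$
by~\eqref{t1}, which proves (a). If $\theta<\theta_*$ then
$\log M\le C(\theta_*-\theta)^2d$, which proves (c).

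\subsection{Proof of the Lower Bounds}

As in~\cite{GLR}, we confine all useful information to a narrow random cone.
Here we must do so although the location of every component is known, and
for every separation below the threshold. Write $n=d-1$ and
$x=(y,z)\in\R\times\R^n$.

\subsubsection{Two Extremal Shapes}\label{shapes}

For each case of~\eqref{cases}, put $\lambda=1/s\in(1,\kappa)$. We construct
a function $U$ on $\R^n$, positively homogeneous of degree two, such that:
\begin{itemize}
\item[(i)] $\frac\lambda2|z|^2+U(z)$ has a Lipschitz gradient, with Hessian
between $I$ and $\kappa I$;
\item[(ii)] the average of $U$ over the unit sphere tends to zero;
\item[(iii)] $\log\E\,e^{-U(Z)}\ge(\theta_*-o(1))\,d$, where
$Z\sim N(0,I/\lambda)$.
\end{itemize}

For known means, let $U(z)=\frac12z^\top(\Lambda-\lambda I)z$. Here $\Lambda$
is diagonal, with $\lfloor pn\rfloor$ entries equal to $\kappa$ and the rest
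equal to $1$, where $p=(\lambda-1)/(\kappa-1)$. Then (i) and (ii) are clear,
and $U$ is even. Since $p\log\kappa=1-s$, property (iii) follows from
$$
\tfrac2n\log\E\,e^{-U(Z)}\ \to\ \log\lambda-p\log\kappa\ =\ s-1-\log s
\ =\ \log S .
$$

For known modes, write $z=(z_1,z')$ and let
$\mathcal C=\{z:z_1\ge|z'|\}$, a convex cone. Define $U$ by
$$
\tfrac\lambda2|z|^2+U(z)\ =\ \tfrac12|z|^2
+\tfrac{\kappa-1}2\,{\rm dist}(z,\mathcal C)^2 .
$$
Half the squared distance to a closed convex set is convex with a
$1$-Lipschitz gradient, so (i) holds. Where $|z_1|\le|z'|$ we have
${\rm dist}(z,\mathcal C)^2=(|z'|-z_1)^2/2$, and hence
$U(z)=-\rho\lambda z_1|z'|$ with $\rho=(\kappa-1)/(\kappa+1)$. This gives
(ii), because $z_1\to0$ in probability on the sphere. For $\xi\sim N(0,I)$,
integrating first over $\xi_1$ gives
$$
\E\,e^{-U(Z)}\ \ge\ \E\big[e^{\rho\xi_1|\xi'|};\,|\xi_1|\le|\xi'|\big]
\ \ge\ c\,\E\big[e^{\rho^2|\xi'|^2/2};\,|\xi'|\ge1\big]
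\ \ge\ c\,(1-\rho^2)^{-(n-1)/2}.
$$
Since $1-\rho^2=1/K$, this is (iii).

\subsubsection{The Hard Targets}

Fix $\Delta>0$ with $\Delta^2<2\theta_*$, and put
$$
\eta=\frac{2\theta_*-\Delta^2}{8\kappa}\,,\qquad
\epsilon=(\log d)^{-1/2},\qquad R=\Delta\sqrt d+1 .
$$
Choose a smooth function $\zeta:[0,\infty)\to[0,1-\epsilon]$ which vanishes
for $r\le d^{1/3}$, equals $1-\epsilon$ for $r\ge d^{2/5}$, and satisfies
$r|\zeta'(r)|+r^2|\zeta''(r)|\le C/\log d$. A fixed smooth step function of
$\log r/\log d$, multiplied by $1-\epsilon$, will do. For an orthogonal
matrix $O$ on $\R^n$, define
$$
f(x)=\mathcal Z^{-1}e^{-\lambda|x|^2/2},\qquad
g_O(x)=f(x)\,e^{-\zeta(|z|)\,U(Oz)},
$$
where $\mathcal Z$ normalises $g_O$ and does not depend on $O$.

The density $g_O$ is regular, with mode $0$. Indeed, by (i) the matrix
$\lambda I+\zeta\nabla^2U$ has its spectrum in
$[1+c\epsilon,\kappa-c\epsilon]$, and the terms involving derivatives of
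$\zeta$ have norm $O(1/\log d)=o(\epsilon)$. Next,
$|\zeta U-U|\le C\epsilon|z|^2+Cd^{4/5}$. The density proportional to
$e^{-\lambda|x|^2/2-U(z)}$ is regular with mode $0$, so its second moment is
at most $d$. By Jensen's inequality under this density, and by (iii),
\begin{equation}\label{Zbounds}
2\theta_*-\log\lambda-o(1)\ \le\
\tfrac2d\log\big[\mathcal Z/(2\pi)^{d/2}\big]\ \le\ 0 .
\end{equation}

We now add two masks. Let $\gamma_\pm$ be the Gaussian densities with means
$(\pm R,0)$, with precision $1+\epsilon$ in $y$ and precision $\lambda'$ in
each coordinate of $z$. Choose $\lambda'$ so that
$\gamma_\pm(0)=e^{-\sqrt d}f(0)$. This means that
$$
\log\lambda'\ =\ \Delta^2-\tfrac2d\log\big[\mathcal Z/(2\pi)^{d/2}\big]+o(1).
$$
By~\eqref{Zbounds}, $\log\lambda'$ lies between $\Delta^2-o(1)$ and
$\log\lambda-8\kappa\eta+o(1)$. We have $\lambda>1$, and
$1-e^{-u}\ge u/\kappa$ for $0\le u\le\log\kappa$. Hence, for large $d$,
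$$
1+c'\ \le\ \lambda'\ \le\ \lambda-8\eta .
$$
Put $\gamma=\gamma_++\gamma_-$. Then
$\gamma(x)\ge e^{-\sqrt d}f(0)\exp[-(1+\epsilon)y^2/2-\lambda'|z|^2/2]$. So
on the set where $|z|\ge d^{1/3}$ and $U(Oz)\ge-2\eta|z|^2$,
\begin{equation}\label{ratio}
\frac{f+g_O}{\gamma}\ \le\
2\exp\Big[\sqrt d-2\eta|z|^2-\tfrac12(\lambda-1-\epsilon)y^2\Big]
\ \le\ \exp\big[-c'd^{2/3}-c'|x|^2\big].
\end{equation}

The ratio~\eqref{ratio} is tiny, but an exact query could still detect it.
We therefore absorb it into the masks. Fix a smooth $\chi:\R\to[0,1]$ which
vanishes on $(-\infty,-2\eta]$ and equals $1$ on $[-\eta,\infty)$. Define
$$
\vartheta=\chi\Big(\frac{U(Oz)}{|z|^2}\Big)\,\frac{f-g_O}{\gamma}\,,\qquad
\pi_O=\frac{g_O+(1+\vartheta)\gamma_++(1+\vartheta)\gamma_-}{\mathcal N}\,,
$$
where $\mathcal N$ normalises $\pi_O$, and $\vartheta=0$ when $z=0$. The
function $\vartheta$ vanishes for $|z|\le d^{1/3}$, and~\eqref{ratio} holds
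on its support. There the gradients and Hessians of $\log f$, $\log g_O$,
$\log\gamma$ and the cutoff are $O(d+|x|^2)$. So $\vartheta$,
$\nabla\vartheta$ and $\nabla^2\vartheta$ are uniformly
$O(e^{-c'd^{2/3}})$.

It follows that $(1+\vartheta)\gamma_\pm$ are multiples of regular
densities, and that $\mathcal N=3+o(1)$. Their modes are exactly
$(\pm R,0)$, and their means are within $o(1)$ of their modes. Thus $\pi_O$
is of the form~\eqref{mix} with $J=3$, and its modes are at least
$\Delta\sqrt d$ apart. Since $\pi_O(y,z)=\pi_I(y,Oz)$, the constant
$\mathcal N$ and the weights do not depend on $O$. Neither do the modes, nor
the components near their modes. On the ball of radius $1/d$ about each
mode, the other two components are $O(e^{-\sqrt d})$ times its own. So
$\pi_O$ has a local maximum in that ball, as stated in Remark~\ref{strong}.

If $U$ is even, all three components are even in $z$. Their means then lie
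on the $y$-axis, do not depend on $O$, and are at least $\Delta\sqrt d$
apart. For either $U$, the density $g_O$ is even in $y$, so each mean has
its $y$-coordinate within $o(1)$ of that of the mode. Hence
Proposition~\ref{makecells} with $b=0$ supplies cells, independent of $O$,
with any given leak exponent below $\Delta^2/2$.

\subsubsection{The Cone Cannot be Found}

Let $\mathcal A_O=\{(y,z):z\ne0,\ U(Oz)\le-\eta|z|^2\}$. In a neighbourhood
of any point outside $\mathcal A_O$, the density $\pi_O$ coincides with
$$
\pi_*:=(f+\gamma)/\mathcal N,
$$
which does not depend on $O$.

The cone $\mathcal A_O$ carries almost all of $g_O$. Indeed,
by~\eqref{ratio}, $g_O$ gives mass $o(1)$ to the part of
$\{|z|\ge d^{1/3}\}$ outside $\mathcal A_O$. The set $\{|z|<d^{1/3}\}$ also
has mass $o(1)$, because $g_O\le e^{Cd-y^2/2}$ and a ball of radius
$d^{1/3}$ in $\R^n$ has volume at most $(Cd^{-1/3})^{n/2}$. Therefore
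$\pi_O(\mathcal A_O)\ge1/3-o(1)$.

Now draw $O$ from Haar measure. The function $U$ is $C$-Lipschitz on the
unit sphere. By (ii) and concentration of measure on the sphere, any fixed
point lies in $\mathcal A_O$ with probability at most $e^{-c\eta^2d}$.

Take an algorithm which makes at most $N$ local queries. Run it with the
answers supplied by $\pi_*$, stopping it with an arbitrary output if it
exceeds $N$ queries. Its input, its queries and its output are then
independent of $O$. With probability at least $1-(N+1)e^{-c\eta^2d}$, none
of its queries nor its output lies in $\mathcal A_O$. On that event the run
is identical to the run on $\pi_O$. Hence for some $O$ the error is at least
$$
1/3-o(1)-(N+1)\,e^{-c\eta^2d}.
$$
So error $1/4$ forces $N\ge\exp[c\,(2\theta_*-\Delta^2)^2d]$.

The first shape of Section~\ref{shapes} now gives the lower bound in
Theorem~\ref{means}. The second gives the lower bound in
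Corollary~\ref{modedist}. With $\Delta^2=\theta+\theta_*$, the second also
gives Theorem~\ref{modes}(b).

\subsection{Proof of Theorem~\ref{quadratic}}

We use the standard device of conditioning a random matrix on the answers
received (cf.~\cite{BHSW}). Let $G$ be a standard Gaussian vector in the
space of symmetric $d\times d$ matrices with the Frobenius inner product.
Put
$$
\Lambda=\frac{\kappa+1}2\,I+\frac{\kappa-1}{4\sqrt d}\,G,\qquad
F=\log\det\Lambda .
$$
The convex set $\mathcal K=\{\|G\|_{\rm op}\le2\sqrt d\}$ has probability
$1-o(1)$. On it, $I\preceq\Lambda\preceq\kappa I$ and $F$ is a $C$-Lipschitz
function of $G$. By Gaussian concentration, there is a constant $F_0$ such
that $G\in\mathcal K$ and $|F-F_0|\le C$ with probability at least $0.95$.
Let evaluations return
$$
e^{-x^\top\Lambda x/2}+e^{-F_0/2}\,e^{-|x-\Delta\sqrt d\,e_1|^2/2}.
$$
Then $F-F_0=2\log(w_2/w_1)$, and the half-space $\{x_1<\Delta\sqrt d/2\}$
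has mass $w_1+o(1)$. Suppose a sampler has error $\epsilon$. Then
$\lceil25/\epsilon^2\rceil$ independent runs determine $w_1$ to within
$3\epsilon$ with probability $0.99$. For small $\epsilon$ they therefore
give an estimate $\hat F$ with $|\hat F-F|\le C\epsilon$ with probability at
least $0.9$.

We show that this is impossible with at most $d^2/4$ evaluations in total.
Each evaluation reveals one linear functional of $G$. Condition on the
answers and on the random choices of the algorithm. Then $G=G_0+G_1$, where
$G_0$ is fixed and $G_1$ is standard Gaussian on a subspace of dimension
$k\ge d^2/4$. Condition also on the line through $G_1$, and write $G_1=uE$
with $E$ a fixed unit vector on that line. Then $u$ is symmetric and $|u|$
has the $\chi_k$ distribution. So $u$ has density at most $1$, and
$|u|\ge d/4$ with probability $1-o(1)$.

On the interval of $u$ for which $G\in\mathcal K$, we have
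$$
F''(u)=-\frac{(\kappa-1)^2}{16\,d}\,
{\rm tr}\big(\Lambda^{-1}E\Lambda^{-1}E\big)\ \le\ -\frac cd\,.
$$
Replacing $E$ by $-E$ if necessary, suppose that $F$ is maximised on this
interval at a point $u\ge0$. Then $F'\ge c/4$ on the part of the interval
where $u\le-d/4$. So the points of that part with $|F-\hat F|\le C\epsilon$
form a set of length $O(\epsilon)$. The probability of success is thus at
most $1/2+O(\epsilon)+o(1)$, which is below $0.9$ for small $\epsilon$.
Hence a single run needs at least $d^2/(4\lceil25/\epsilon^2\rceil)$
evaluations.

\section{Appendix: Cells and Metropolis Blocks}

We first show how to obtain cells from separated centres. Write
$e_{jk}=(a_k-a_j)/|a_k-a_j|$.

\begin{proposition}\label{makecells}
Let $0<\Delta\le\kappa$ and $b\ge0$. Suppose that, for all $j\ne k$,
$$
|a_j-a_k|\ge(\Delta+2b)\sqrt d,\qquad
|\langle\mu_j-a_j,e_{jk}\rangle|\le b\sqrt d+1 .
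$$
Put $\ell_{jk}(x)=\Delta\sqrt d\,[\langle x-a_j,e_{jk}\rangle-b\sqrt d-L]$
and $\Phi_j=\max\{0,\max_{k\ne j}\ell_{jk}\}$. Then for each
$\theta\in(0,\Delta^2/2)$, these cells satisfy~\eqref{cells} for all large
$d$.
\end{proposition}

\begin{proof}
Let $X$ have a $1$-strongly log-concave density. Every exponential tilt of
this density has covariance at most $I$, so
$\E\,e^{\langle v,X-\E X\rangle}\le e^{|v|^2/2}$ for all $v$. It follows that
both $\E_{q_j}\Phi_j$ and $\E_{g_j}\Phi_j$ are at most
$J\kappa\sqrt d\,e^{-(L-1)^2/2}$, which is negligible. For $k\ne j$ we have
$\E_{g_k}\ell_{jk}\ge\Delta\sqrt d\,(\Delta\sqrt d-L-1)$. Hence
$$
\E_{g_k}e^{-\Phi_j}\ \le\ \E_{g_k}e^{-\ell_{jk}}
\ \le\ \exp\big[-\Delta^2d/2+\Delta\sqrt d\,(L+1)\big].
$$
Multiplying by $w_k$ and summing over $k\neq j$ gives the last condition
in~\eqref{cells}.
\end{proof}

\medskip
It remains to check that the corners of a cell do not slow down the RWM
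algorithm. We use the following consequence of the close-coupling and
isoperimetric bounds of Andrieu, Lee, Power and Wang~\cite{ALPW}. Suppose
that the target is $1$-strongly log-concave, that the increments are
$N(0,\sigma^2I)$ with $\sigma\le1$, and that the mean acceptance probability
from every point is at least $1/3$. Then the lazy RWM kernel has spectral
gap at least an absolute constant times $\sigma^2$.

\begin{proposition}\label{gap}
Let $\nu\propto g\,e^{-\Phi}$, where $g$ is regular and $\Phi$ is a cell.
For large $d$, a block for $\nu$ has norm at most $e^{-L}$ on the mean-zero
functions in $L^2(\nu)$.
\end{proposition}

\begin{proof}
The function $F=-\log\nu$ is $1$-strongly convex. For all $x$ and $\xi$,
$$
F(x+\sigma\xi)+F(x-\sigma\xi)-2F(x)\ \le\
\kappa\sigma^2|\xi|^2+2\sigma\max_i|\langle\nabla\ell_i,\xi\rangle|
\ =:\ \Gamma(\xi).
$$
For $\xi\sim N(0,I)$ we have
$\E\,\Gamma\le\kappa/L+2\kappa\sqrt{2\log(2d^A)/L}=o(1)$. At least one of
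the moves $\pm\sigma\xi$ increases $F$ by at most $\Gamma(\xi)/2$. So the
mean acceptance probability from $x$ is at least
$\frac12\E\,e^{-\Gamma/2}\ge\frac12-o(1)$. The lazy kernel therefore has
spectral gap at least $c/(dL)$, and $dL^3$ steps have norm at most
$e^{-cL^2}\le e^{-L}$.
\end{proof}

\end{document}
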